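\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bn}{\boldsymbol{n}}

\begin{document}

\title{The algebraic entropy along a chain of dual maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system of two ordinary difference equations with a biquadratic integral generates a chain of dual systems $\delta_k$, $k\in\mathbb{Z}$. We determine how complexity grows along this chain, for birational systems of any order. If the integral relation defines a smooth curve, the dynamical degree of $\delta_k$ is $\kappa k^2+o(k^2)$, where $\kappa$ is given by a canonical height. For an infinite chain, $\kappa$ is positive under an explicit condition on a $j$-invariant, and then only finitely many duals have zero entropy. We identify these duals in the two chains which Tuwankotta, van der Kamp, Quispel and Saputra expected to be infinite. For the two-component potential Korteweg-De Vries map they are those with $|k|\le2$. For the modified Korteweg-De Vries map, apart from four special choices of the integral, they are those with $|k|\le1$. The first positive entropies are found exactly.
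\end{abstract}

\maketitle

\section{Introduction}
An integral of a discrete dynamical system need not determine the system. If it is quadratic in a variable, one can pass from one root to the other without changing its value. In the plane this produces the QRT maps \cite{QRT}, which are translations on rational elliptic surfaces \cite{Duistermaat,Tsuda}.

For scalar equations of higher order the same observation leads to the duality of Quispel, Capel and Roberts \cite{QCR}, which was carried over to lattice equations in \cite{KQZ}. The degree growth of particular scalar duals was studied in \cite{GJTV,JV}, where both polynomial and exponential growth were found.

Tuwankotta, van der Kamp, Quispel and Saputra \cite{TKQS} introduced duality for systems. Dualising the two components in turn, they obtained a chain $\ldots,\delta_{-1},\delta_0,\delta_1,\ldots$ of maps which share an integral with a given map $\delta_0$. They raised two questions:
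\begin{itemize}
\item[Q1] which choices of the integral give integrable duals?
\item[Q2] does integrability survive repeated dualisation?
\end{itemize}
For reductions of the potential and the modified Korteweg-De Vries equations (pKdV and mKdV) their chains appeared not to close. Five terms of a degree sequence suggested that the third pKdV dual and the second mKdV dual are not integrable, and they expected complexity to increase along a chain. We know of no later proof of these statements.

We measure the complexity of a birational map $\delta$ by its dynamical degree
\[
\lambda(\delta)=\lim_{n\to\infty}(\deg\delta^n)^{1/n},
\]
whose logarithm is the algebraic entropy \cite{BV}. In this paper \emph{integrable} means $\lambda(\delta)=1$. Our main result is the law
\[
\lambda(\delta_k)=\kappa k^2+o(k^2),
\]
together with a criterion for $\kappa>0$. When the criterion holds, the answer to Q2 is negative for all but finitely many duals.

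The quadratic degree growth of a fibrewise translation is classical, cf.\ \cite{BD,Duistermaat}. Here we must control all iterates of its composition with a map which does not preserve the fibration. On surfaces, such compositions can be studied through an isometric action on a hyperbolic space \cite{Cantat}. On general multi-quadratic hypersurfaces the root switches generate a Coxeter group with a known linear action \cite{CO}. Neither setting covers dual systems in general, and we use heights instead. For the two applications we count divisors along singularity patterns. That idea is due to Halburd \cite{Halburd}; see \cite{Takenawa} for a formulation in any dimension.

The paper is arranged as follows. Section \ref{Form} describes the chain as a group orbit and states the main theorem. Sections \ref{pKdV} and \ref{mKdV} determine the integrable members of the pKdV and mKdV chains. The proof of the main theorem and two computations with divisors are in the appendices.

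\section{Formulation of the problem}\label{Form}
Let $\cF=\CC(u_1,\ldots,u_d,v_1,\ldots,v_d)$, and consider a birational map
\begin{equation}\label{system}
\delta_0:(\boldsymbol u,\boldsymbol v)\mapsto\bigl(u_2,\ldots,u_d,f_1(\boldsymbol u,\boldsymbol v),v_2,\ldots,v_d,g_1(\boldsymbol u,\boldsymbol v)\bigr)
\end{equation}
with an integral $H\in\cF$ of degree two in each of $u_d$ and $v_d$. The procedure of \cite{TKQS} keeps one of $f_1,g_1$, replaces the other by the second root of the integral relation $H(\boldsymbol u',\boldsymbol v')=H(\boldsymbol u,\boldsymbol v)$, and repeats.

Let $\sigma$ be the birational involution which preserves $H$ and changes only $u_d$. Let $\tau$ be the one which changes only $v_d$, and put $T=\sigma\tau$. Products of maps denote compositions.

\begin{proposition}\label{orbit}
The chain consists of the birational maps
\[
\delta_{2m}=T^m\delta_0,\qquad \delta_{2m+1}=\tau T^m\delta_0,\qquad m\in\mathbb{Z}.
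\]
It has $2n$ members if $T$ has order $n$, and is infinite if $T$ has infinite order.
\end{proposition}

\begin{proof}
Let $\delta$ be a birational map of the form \eqref{system} which preserves $H$. The equation to be solved for $u_{d+1}$ is the pull-back by $\delta$ of the quadratic equation with roots $u_d$ and $u_d\circ\sigma$. So one dual of $\delta$ is $\sigma\delta$, and likewise the other is $\tau\delta$. The chain is therefore an orbit of the dihedral group $\langle\sigma,\tau\rangle$, and the action is free because $\delta_0$ is invertible.
\end{proof}

Both involutions fix the field
\[
\cB=\CC(u_1,\ldots,u_{d-1},v_1,\ldots,v_{d-1},H),
\]
over which $\cF$ is the function field of a biquadratic curve $E\subset\PP^1\times\PP^1$. We assume that $E$ is smooth. Then $T$ is a QRT map, so it is the translation by a point $\omega\in J(\cB)$ of the Jacobian $J$ of $E$. If $T$ has finite order, that order is at most six \cite{Tsuda}, so a chain with more than twelve members is infinite.

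Write $J$ as $y^2=x^3+Ax+B$, and let $j\in\cB$ be its $j$-invariant. For a birational map $g$, composing coefficients and coordinates with $g$ gives an elliptic curve $J^g$ over $\cF$ and a point $\omega^g\in J^g(\cF)$. For $f\in\cF$, let $e(f)$ be the degree of $f$ as a function on $E$. We define
\begin{equation}\label{kappa}
\kappa=\frac18\lim_{n\to\infty}4^{-n}\,e\bigl(x(2^n\omega^{\delta_0})\bigr),
\end{equation}
with $\kappa=0$ if $\omega$ is torsion. Thus $4\kappa$ is the N\'eron--Tate height of the section $\omega^{\delta_0}$ of an elliptic surface over the curve $E$.

\begin{theorem}\label{main}
If $E$ is smooth, then
\[
\lim_{|k|\to\infty}\frac{\lambda(\delta_k)}{k^2}=\kappa.
\]
If moreover the chain is infinite and $j\circ\delta_0\notin\cB$, then $\kappa$ is a positive rational number, and only finitely many members of the chain are integrable.
\end{theorem}

The proof is in Appendix \ref{AppMain}. The condition on $j$ cannot simply be omitted. If $H=G(u_1,v_1)+G(u_2,v_2)$ and $\delta_0$ exchanges the two pairs, then $\delta_k^2$ is a product of two plane maps preserving $G$, and every dual is integrable.

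In the applications we use two cases of the product formula of Dinh and Nguy\^en \cite{DN}. The dynamical degree of a birational map is unchanged by restriction to a very general level set of an integral, and by passing to the base of an invariant fibration in curves. We take the level $H=h$, with $h$ transcendental over the algebraically closed field $k_0$ generated by the parameters. Products of divisors on a surface denote intersection numbers.

\section{Application to the two-component potential Korteweg-De Vries equations}\label{pKdV}
After scaling $p^2-q^2\neq0$ to $1$, the $(2,1)$-reduction considered in \cite{TKQS} is
\[
\delta_0:(u_1,u_2,v_1,v_2)\mapsto\Bigl(u_2,\ \frac1{v_2}-u_1-u_2,\ v_2,\ \frac1{u_2}-v_1-v_2\Bigr).
\]
With $P=1-u_1v_2$, $Q=1-u_2v_1$ and $\Sigma=(u_1+u_2)(v_1+v_2)$, its integrals are $H_1=P-Q$ and $H_2=\Sigma PQ$. The first gives no dual, and the second gives a closed chain of four maps \cite{TKQS}. Up to a factor, the remaining linear combinations are
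\[
H=\gamma H_1+H_2,\qquad\gamma\ne0 .
\]

\begin{theorem}\label{thmp}
For every $\gamma\ne0$ the chain is infinite, $\kappa=3/10$, and $\delta_k$ is integrable if and only if $|k|\le2$. Moreover $\lambda(\delta_{\pm3})\approx3.254$ is the largest real root of $\lambda^4-3\lambda^3-3\lambda+1$.
\end{theorem}

The proof occupies this section. Exchanging $\boldsymbol u$ and $\boldsymbol v$ changes the signs of $k$ and $\gamma$, so we take $k\ge0$.

All maps commute with the scaling $(\boldsymbol u,\boldsymbol v)\mapsto(c\boldsymbol u,\boldsymbol v/c)$. We pass to its invariants
\[
x=u_1v_1,\quad a=u_1v_2,\quad b=u_2v_1,\qquad y=ab/x,\quad U=x+b,\quad V=x+a.
\]
The level set becomes the surface
\begin{equation}\label{surface}
UVPQ=x\bigl(h+\gamma(a-b)\bigr).
\end{equation}
On it $\delta_0=\rho r$, with involutions
\[
r:(x,a,b)\mapsto(y,a,b),\qquad \rho:(x,U,V)\mapsto(x,P,Q).
\]
We have $\rho\sigma\rho=\tau$, and the sums of the roots of \eqref{surface} give
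\[
U\circ\sigma=Q+\frac{\gamma x}{VP},\qquad P\circ\tau=V+\frac{\gamma x}{UQ}.
\]
On a general fibre of $x$ the involution $\rho$ has fixed points, on $U=P$. Hence $\epsilon=\tau\rho$ is a translation, $T=\epsilon^{-2}$, and
\begin{equation}\label{wk}
\delta_k=w_kr,\qquad w_k=\begin{cases}\epsilon^k,&k\text{ odd},\\ \epsilon^{-k}\rho,&k\text{ even}.\end{cases}
\end{equation}

\subsection*{Integrals of the first two duals}
Put $K=Q(UP-\gamma)$. Then $K\circ\tau=UVQ+\gamma(x-Q)$ and $K\circ\tau\rho=VPQ-\gamma a$. Since $V\circ r=\Sigma-U$, we obtain $K\circ\delta_1=H-\gamma-K$. So $K(H-\gamma-K)$ is an integral of $\delta_1$.

The function $L=\Sigma-\gamma/P$ is invariant under $r$, and $L\circ\sigma=QV/x$ is invariant under $\rho$. So $L$ is an integral of $\delta_2=\sigma\rho\sigma r$.

These two integrals and $H_1$ are non-constant on \eqref{surface}. Hence $\lambda(\delta_k)=1$ for $k=0,1,2$.

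\subsection*{The elliptic surface}
Compactify the fibres of $x$ in $\PP^1\times\PP^1$. Over $x\in\CC^*$ the surface is smooth: at finite points because $h$ is general, and at $U=\infty$ or $V=\infty$ because $\gamma x\ne0$. It is also smooth over $x=0$, since $h\neq0,\pm\gamma$. The fibre there is a cycle of four lines $C_0,C_1,C_2,C_3$, on which $V,U,P,Q$ vanish respectively.

Near $x=\infty$ put $z=1/(1+x)$, $s=zU$ and $t=zV$. Then \eqref{surface} reads
\[
s(1-s)t(1-t)=(1-z)\bigl(\gamma z^2(t-s)+hz^3\bigr).
\]
There are $A_2$ singularities at $(s,t)=(0,0),(1,1)$ and $A_1$ singularities at $(0,1),(1,0)$. Resolving them gives a cycle of ten curves $D_i$, $i\in\mathbb{Z}/10$, in which $D_0,D_3,D_5,D_8$ are the lines $t=0$, $s=0$, $t=1$, $s=1$. Table \ref{orders} lists the orders of vanishing along them.

\begin{table}[h]
\begin{tabular}{|c|rrrrrrrrrr|}\hline
&$D_0$&$D_1$&$D_2$&$D_3$&$D_4$&$D_5$&$D_6$&$D_7$&$D_8$&$D_9$\\\hline
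$U$&$-1$&$0$&$1$&$1$&$0$&$-1$&$-1$&$-1$&$-1$&$-1$\\
$V$&$1$&$1$&$0$&$-1$&$-1$&$-1$&$-1$&$-1$&$-1$&$0$\\
$P$&$-1$&$-1$&$-1$&$-1$&$0$&$1$&$1$&$0$&$-1$&$-1$\\
$Q$&$-1$&$-1$&$-1$&$-1$&$-1$&$-1$&$0$&$1$&$1$&$0$\\\hline
\end{tabular}
\medskip
\caption{\label{orders}Orders along the fibre $x=\infty$. Where the order is $0$, the function is non-constant on the curve.}
\end{table}

The resulting elliptic surface $X$ is relatively minimal, and its Euler number is at least $4+10>12$. Its canonical class is therefore a non-negative multiple of the fibre class $F$. Consequently every birational self-map of $X$ is an automorphism.

Define four sections by
\[
S_0:\ V=\infty,\,U=0,\qquad S_0':\ V=\infty,\,Q=0,\qquad S_1:\ U=\infty,\,V=0,\qquad S_1':\ U=\infty,\,P=0.
\]
Then $\epsilon S_0=S_1$ and $\epsilon S_0'=S_1'$. We put $S_n=\epsilon^nS_0$ and $S_n'=\epsilon^nS_0'$, so that $S_2=\tau S_0'$ and $S_2'=\tau S_0$. The section $S_0$ meets $C_1$ and $D_3$, while $S_1$ meets $C_0$ and $D_0$. Thus
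\begin{equation}\label{eps}
\epsilon C_i=C_{i-1},\qquad\epsilon D_i=D_{i-3}.
\end{equation}
Writing $D_{[i,l]}=D_i+\cdots+D_l$, we read off the principal divisors
\begin{equation}\label{divs}
\begin{split}
\dv U&=S_0+S_2'+C_1+D_2+D_3-S_1-S_1'-D_{[5,10]},\\
\dv Q&=S_0'+S_2+C_3+D_7+D_8-S_1-S_1'-D_{[0,5]},\\
\dv a&=C_0+rC_0-S_0-S_0'-D_{[8,13]},\\
\dv b&=C_1+rC_1-S_1-S_1'-D_{[0,5]}.
\end{split}
\end{equation}
The involution $r$ sends the poles of $x$ to those of $y$, and preserves the values of $a$ and $b$. This gives
\begin{equation}\label{raction}
r:\ (D_4,D_5,D_6,D_7,D_8,D_9)\leftrightarrow(S_1,S_1',C_2,C_3,S_0',S_0),\qquad D_0\leftrightarrow D_3,\quad D_1\leftrightarrow D_2.
\end{equation}
For the last two pairs we used that $D_4$ meets $D_3$ and $S_1$ meets $D_0$.

\subsection*{Growth of degrees}
We use two properties of Shioda's height pairing \cite{Shioda}, for which $\langle\epsilon,\epsilon\rangle$ is twice the N\'eron--Tate height. First, for a divisor $Z$ and a section $S$,
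\[
Z\cdot\epsilon^nS=\tfrac12(Z\cdot F)\langle\epsilon,\epsilon\rangle n^2+O(n).
\]
Second, if $Z\cdot F=0$ and $Z$ restricts to the point $\xi$ of the Jacobian, then $-Z^2\ge\langle\xi,\xi\rangle$.

Add the first two lines of \eqref{divs} and apply powers of $\epsilon$. By \eqref{eps}, the second difference in $n$ of the class $S_n+S_n'$ is periodic, with mean $(\frac8{10}-\frac24)F=\frac3{10}F$. Therefore
\[
\langle\epsilon,\epsilon\rangle=\tfrac3{20}.
\]
In particular $T$ has infinite order. The function $x\circ\delta_0=y$ has degree $F\cdot rF=4$ on a fibre, and heights are multiplied by the degree of a base change. Hence $4\kappa=4\cdot\frac12\langle2\epsilon,2\epsilon\rangle=\frac65$.

By the Perron--Frobenius theorem for the nef cone, there is a real nef class $N\ne0$ such that
\begin{equation}\label{PF}
N\cdot\delta_kZ=\zeta\,N\cdot Z\quad\text{for all }Z,\qquad\zeta=1/\lambda(\delta_k).
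\end{equation}
Suppose that $\zeta=1$. Put $F'=rF=\delta_k^{-1}F$, so that $\delta_kF=w_kF'$. The class $F'-2F+w_kF'$ is orthogonal to $N$. By the Hodge index theorem its square, $2F'\cdot w_kF'-32$, is at most zero.

On the other hand, $F'$ restricts to $S_0+S_0'+S_1+S_1'$ on the generic fibre, and this divisor is $\rho$-invariant. By \eqref{wk}, $F'-w_kF'$ restricts to $\pm4k\epsilon$. Thus
\[
32\ \ge\ 2F'\cdot w_kF'=-(F'-w_kF')^2\ \ge\ \tfrac{12}5k^2,
\]
which forces $k\le3$. The remaining case $k=3$ is solved in Appendix \ref{AppThree}, and this completes the proof of Theorem \ref{thmp}.

\section{Application to the modified Korteweg-De Vries scalar equation}\label{mKdV}
Let $pq(p^2-q^2)\ne0$, and write $(u,v,s,t)=(u_1,v_1,u_2,v_2)$, $A_u=p-qu$ and $B_u=pu-q$. The $(2,4)$-reduction of the lattice mKdV equation is $\delta_0=\rho r$, where\footnote{That is, $u_1u_2u_3=(pv_2-q)/(qv_2-p)$. The formula printed in \cite{TKQS} has the opposite sign. The sign used here follows from the lattice equation and agrees with the integrals printed there.}
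\[
r:(u,v,s,t)\mapsto(s,t,u,v),\qquad
\rho:(u,v,s,t)\mapsto\Bigl(u,v,-\frac{B_v}{uA_vs},-\frac{B_u}{vA_ut}\Bigr).
\]
Let $H=\alpha H_1+\beta H_2$, with $H_1,H_2$ the integrals of \cite[Section 4]{TKQS}. Collecting terms,
\begin{equation}\label{Phi}
\Phi:=uvst\,(H-h)=uA_vG\,s^2+G_0\,s-B_v\bar G,
\end{equation}
where $L_\pm=\alpha p(uv-1)\pm\beta q(u-v)$ and
\begin{align*}
G&=\alpha vA_ut^2+L_+t-\beta B_u=(vt-1)(\alpha pt-\beta q)+u(p-qt)(\alpha vt-\beta),\\
\bar G&=\beta vA_ut^2+L_+t-\alpha B_u=(pt-q)(\beta vt-\alpha)+u(vt-1)(\alpha p-\beta qt),\\
G_0&=L_-(vA_ut^2-B_u)+(c-huv)\,t,\\
c&=\alpha p^2(u^2v^2+1)+(\alpha-\beta)pq(u+v)(uv+1)-\beta q^2(u^2+v^2).
\end{align*}
The function $H$ is invariant under $r$ and $\rho$, under the exchange $\iota$ of $\boldsymbol u$ and $\boldsymbol v$, and under the inversion $\nu$ of all four variables. For $\alpha=\beta$ the chain closes with four members \cite{TKQS}.

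\begin{theorem}\label{thmm}
Let $\alpha\ne\beta$.
\begin{enumerate}
\item[(a)] The chain is infinite and $\kappa>0$. The maps $\delta_0$ and $\delta_{\pm1}$ are integrable.
\item[(b)] If also $\alpha\beta(\alpha p^2-\beta q^2)\ne0$, then no other member is integrable, and $\lambda(\delta_k)=\frac34k^2+O(|k|)$. The numbers $\lambda(\delta_{\pm2})\approx4.145$ and $\lambda(\delta_{\pm3})\approx7.742$ are the largest real roots of, respectively,
\begin{gather}
\lambda^{12}-3\lambda^{11}-4\lambda^{10}-2\lambda^9-3\lambda^8-5\lambda^7-4\lambda^6-5\lambda^5-3\lambda^4-2\lambda^3-4\lambda^2-3\lambda+1,\label{p2}\\
\lambda^6-8\lambda^5+3\lambda^4-8\lambda^3+3\lambda^2-8\lambda+1.\label{p3}
\end{gather}
\end{enumerate}
\end{theorem}

Since $\iota\delta_k\iota=\delta_{-k}$, we again take $k\ge0$. We prove (b) first.

\subsection*{A linear recurrence for the degrees}
Assume the hypotheses of (b). Let $X\subset(\PP^1)^4$ be the threefold $\Phi=0$, fibred over $(u,v)\in\PP^1\times\PP^1$. We have
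\begin{equation}\label{u0}
\Phi|_{u=0}=(pt-q)\bigl[(\beta qv-\alpha p)(vt-1)s-B_v(\beta vt-\alpha)\bigr].
\end{equation}
So three divisors lie over $u=0$: $C_0$ with $s=\infty$, $C_1$ with $t=q/p$, and $C_2$ given by the square bracket. Let $C_3$ be the exceptional divisor of the blow-up of the curve $u=1/s=vt-1=0$. Further, put
\[
Y=rC_1=\{s=B_v=0\},\qquad S=rC_2=\{s=\bar G=0\}.
\]
A prime denotes the image under $\iota$. Let $\mathcal V$ consist of all prime divisors of $X$ together with $C_3,C_3',\nu C_3,\nu C_3'$. Degrees are taken in the Segre embedding, and the four exceptional divisors have degree $0$.

\begin{proposition}\label{rules}
The group $\langle r,\rho,\sigma,\tau\rangle$ permutes $\mathcal V$. For $g$ in this group, let
\[
\bn(g)=(c_0,c_1,c_2,c_3,y,m;\ c_0',c_1',c_2',c_3',y',m')
\]
be the degrees of $g^{-1}D$ for $D=C_0,\ldots,C_3,Y,S$ and their primed versions. Put $U=\sum c_i$ and $V=\sum c_i'$. Then
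\begin{align*}
\bn(rg)&=(c_0,y,m,c_3,c_1,c_2;\ c_0',y',m',c_3',c_1',c_2'),\\
\bn(\rho g)&=(c_2,c_3,c_0,c_1,V-y,m;\ c_2',c_3',c_0',c_1',U-y',m'),\\
\bn(\sigma g)&=(c_2,c_1,c_0,c_3,V-y,\,2m'-m+c_0+c_2+V;\ c_3',c_2',c_1',c_0',y',m').
\end{align*}
The rule for $\tau$ is that for $\sigma$ with the two halves, and $U$ and $V$, exchanged. The four components of $g$ have degrees $U$, $V$, $\tilde U=c_0+y+m+c_3$ and $\tilde V=c_0'+y'+m'+c_3'$ on $X$.
\end{proposition}

This is proved in Appendix \ref{AppRules}. Both halves of $\bn(\mathrm{id})$ equal $(2,2,8,0,2,8)$, so the rules give the degree on $X$ of every iterate of every dual.

Write $\bn(\delta_kg)=M_k\bn(g)$. Applying the rules for $r,\rho,\tau,\sigma,\tau$ in succession, we find
\begin{align*}
M_0\bn&=(m,c_3,c_0,y,\tilde V-c_1,c_2;\ m',c_3',c_0',y',\tilde U-c_1',c_2'),\\
M_1\bn&=(y,c_0,c_3,m,\tilde V-c_1,c_2;\ c_0',c_3',m',y',c_1',x_1),\\
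M_2\bn&=(c_3,c_0,y,m,c_1,x_2;\ y',m',c_3',c_0',c_1',x_1),\\
M_3\bn&=(m,y,c_0,c_3,c_1,x_2;\ c_3',m',y',c_0',\tilde U-c_1',x_3).
\end{align*}
For every $k$, the last entries of the two halves are $x_k$ and $x_{k-1}$ in some order, where
\begin{equation}\label{xrec}
x_{-1}=c_2',\qquad x_0=c_2,\qquad x_{i+1}-2x_i+x_{i-1}=\Delta_i,
\end{equation}
and $\Delta_i$ has period four:
\[
\Delta_0=m'+c_0'+\tilde U,\quad\Delta_1=y+c_3+\tilde V,\quad\Delta_2=y'+c_3'+\tilde U,\quad\Delta_3=m+c_0+\tilde V.
\]
Note that $\Delta_0+\Delta_2=2\tilde U+\tilde V$ and $\Delta_1+\Delta_3=\tilde U+2\tilde V$.

\subsection*{Growth of degrees}
The series $\sum_n\bn(\delta_k^n)z^n$ is rational with non-negative coefficients, so it has a pole at its radius of convergence $\zeta=1/\lambda(\delta_k)$. The leading coefficient at this pole gives a vector
\[
\bn\ge0,\qquad\bn\neq0,\qquad\bn=\zeta M_k\bn.
\]
For this vector $U=\zeta\tilde U$ and $V=\zeta\tilde V$, so $W:=\tilde U+\tilde V>0$. If $\zeta<1$, any entries which $M_k$ merely permutes among themselves must vanish.

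\emph{The cases $k=0,1$.} Suppose that $\zeta<1$. After the permuted entries are deleted, in both cases the equations reduce to
\[
(1-\zeta+\zeta^2)\tilde U=\zeta\tilde V,\qquad(1-\zeta+\zeta^2)\tilde V=\zeta\tilde U.
\]
Their sum is $(1-\zeta)^2W=0$, a contradiction. So $\delta_0$ and $\delta_1$ are integrable.

\emph{The case $k=2$.} Here $(c_3,c_0,c_1,y,c_2)=(\zeta,\ldots,\zeta^5)\,m$ and $(c_1',y',c_0',c_3',c_2')=(\zeta,\ldots,\zeta^5)\,m'$. The equations $m'=\zeta x_1$ and $m=\zeta x_2$ become
\begin{align*}
(1-\zeta-\zeta^4+\zeta^6)\,m'&=\zeta(1+\zeta+\zeta^2+\zeta^4+2\zeta^5)\,m,\\
(1-\zeta^2-\zeta^5+\zeta^6)\,m&=(2+\zeta+\zeta^3+\zeta^4+\zeta^5)\,m'.
\end{align*}
Their determinant is the reciprocal polynomial \eqref{p2} evaluated at $\zeta$. It is negative at $1$, and by Descartes' rule it has exactly one root in $(0,1)$.

\emph{The cases $k\ge3$.} Suppose that $\zeta=1$. Summing \eqref{xrec} gives
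\[
x_k+c_2'\ \ge\ \Delta_0+\cdots+\Delta_{k-1}.
\]
For $k=3$ we have $x_3=m'=c_1'$, so the left side is at most $W$ and the right side is at least $2W$. For $k\ge4$ the left side is at most $2W$ and the right side is at least $3W$. Hence $\zeta<1$.

For $k=3$ it follows that $c_1=c_3=y=c_0'=c_3'=0$. The equations $m=\zeta x_2$ and $m'=\zeta x_3$ then give
\begin{align*}
(1-2\zeta-3\zeta^2-2\zeta^3+2\zeta^4)\,m&=\zeta(3-\zeta^2+2\zeta^3)\,m',\\
(1+\zeta+\zeta^3+\zeta^4)\,m'&=(2+\zeta^2+\zeta^4)\,m.
\end{align*}
Their determinant is $1+\zeta$ times \eqref{p3} evaluated at $\zeta$. In terms of $\mu=\zeta+\zeta^{-1}$ the equation is $\mu^3-8\mu^2+8=0$, which has exactly one root $\mu>2$.

Finally, the mean of $\Delta_i$ is $\frac34W$, so \eqref{xrec} gives $x_k=(\frac38k^2+O(k))W$. The value of $\tilde U+\tilde V$ on $M_k\bn$ is $\lambda(\delta_k)W=x_k+x_{k-1}+O(W)$. This proves (b).

\subsection*{The remaining combinations of the integrals}
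We now assume only $\alpha\ne\beta$. The degree of an iterate cannot increase when $(\alpha,\beta)$ is specialised, so $\delta_0$ and $\delta_{\pm1}$ remain integrable. To prove (a) we check the three hypotheses of Theorem \ref{main}.

\emph{The curve $E$ is smooth.} By Bertini's theorem and symmetry, it suffices to consider points with $s=\bar G=0$. If $t\ne0,\infty$, then $\partial_s\Phi=G_0\ne0$ because of the term with $h$. A root of $\bar G$ at $0$ or $\infty$ is simple because $L_+\ne0$.

\emph{The map $T$ has infinite order.} Consider a point with $s^2=-B_v/(uA_v)$ and $t^2=-B_u/(vA_u)$. There $G=\bar G=L_+t-(\alpha+\beta)B_u$. Since $s\circ\sigma=-B_v\bar G/(uA_vGs)$, the point is fixed by $\sigma$, and likewise by $\tau$. Differentiating with respect to $\log s$ and $\log t$ gives
\[
2+\operatorname{tr}dT=\frac{4(\alpha-\beta)^2B_uB_v}{\bigl(L_+t-(\alpha+\beta)B_u\bigr)\bigl(L_-s-(\alpha+\beta)B_v\bigr)}.
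\]
Let $u\to q/p$ with $v$ general. The first factor of the denominator has order $B_u^{1/2}$. The second has a non-zero limit, because $s$ is irrational in $v$, while $L_-$ and $\alpha+\beta$ do not both vanish there. So the right side is non-zero and tends to zero. The trace is thus non-constant, which is impossible if $T$ has finite order.

\emph{The function $j\circ\delta_0=j\circ r$ is not in $\cB$.} Over $v=q/p$ the discriminant of \eqref{Phi} in $s$ is $G_0^2$, and $G_0$ has distinct roots in $t$. So $j$ has a pole along the divisor $\bar Y$ given by $v=q/p$, $s=-G_0/(uA_vG)$. The coefficient of $h$ in this expression for $s$ is $vt/(A_vG)$, which depends on $u$. Hence $s$ and $t$ are independent on $\bar Y$. Thus $r\bar Y$ dominates the $(u,v)$-plane, and $j\circ r$ has a pole on $E$. This completes the proof of Theorem \ref{thmm}.

\section{Concluding remarks}
Theorem \ref{main} makes precise the expectation in \cite{TKQS} about Q2: under its hypotheses the entropy of the $k$-th dual is $2\log|k|+\log\kappa+o(1)$. The proof uses neither the integrability of $\delta_0$ nor the shift form \eqref{system}. It therefore also applies to a system with more components which is dualised in two of them.

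As for Q1, in both applications the first duals are integrable for every linear combination of the integrals for which they exist. The exact values found here agree well with the short degree sequences of \cite{TKQS}, whose last ratios are $1189/358\approx3.32$ for pKdV and $1097/265\approx4.14$ for mKdV.

For the mKdV chains with $\alpha=0$, $\beta=0$ or $\alpha p^2=\beta q^2$ we have shown that the integrable duals are finite in number, but we have not listed them all. We have not treated singular curves $E$, Liouville integrability, or the closed Boussinesq chains of \cite{TKQS}.

\appendix

\section{Proof of Theorem \ref{main}}\label{AppMain}
If $\omega$ is torsion, the chain is finite and the limit is $0=\kappa$. So let $\omega$ have infinite order.

If $j\circ\delta_0\notin\cB$, then $J^{\delta_0}$ is an elliptic surface over $E$ with non-constant $j$-invariant. On such a surface the N\'eron--Tate height of a section is rational, and vanishes only for torsion sections \cite[Chapter III]{Silverman}. This gives the second assertion once the limit is established.

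The total degree $\deg f$ is a Weil height on $\cF$, whose places are the hypersurfaces of $\PP^{2d}$. On an elliptic curve $y^2=x^3+Ax+B$ over $\cF$, the associated N\'eron--Tate height $\hat h$ is a non-negative quadratic form. The duplication formula and Tate's telescoping argument give
\begin{equation}\label{zimmer}
\bigl|\hat h(R)-\tfrac12\deg x(R)\bigr|\le C_0(\deg A+\deg B),
\end{equation}
with an absolute constant $C_0$ \cite{Zimmer}. For a birational map $g$ of $\PP^{2d}$ we put
\[
\theta(g)=\hat h(\omega^g).
\]
Since $\deg(f\circ g)\le\deg f\deg g$, we have $\theta(g)=O(\deg g)$. Here and below, all estimates are \emph{uniform in $g$}, and $o(1)$ refers to $|m|\to\infty$.

Let $\pi:\PP^{2d}\dashrightarrow\PP^{2d-1}$ be the map given by the generators of $\cB$. The first lemma is a relative form of the classical quasi-equivalence of heights on a curve.

\begin{lemma}\label{L1}
Let $f,f'\in\cF$, and let $a,a'$ be positive integers with $a\,e(f)<a'e(f')$. There is a constant $C$ such that, for all birational $g$,
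\[
a\deg(f\circ g)\le a'\deg(f'\circ g)+C\deg(\pi\circ g).
\]
\end{lemma}

\begin{proof}
Take a smooth projective model $Z$ of $\PP^{2d}$ on which $\pi,f,f'$ are morphisms. The line bundle $\mathcal L=f'^*\mathcal O(a')\otimes f^*\mathcal O(-a)$ has positive degree on the generic fibre $E$ of $\pi$. By Riemann--Roch, $\pi_*\mathcal L\ne0$. Hence $\mathcal L\otimes\pi^*\mathcal O(C)$ has a non-zero section for some $C$.

The map $g$ lifts to a dominant map $\PP^{2d}\dashrightarrow Z$, which is defined outside a set of codimension two. The pulled-back bundle has a non-zero section, so its degree is non-negative. This is the stated inequality.
\end{proof}

\begin{lemma}\label{L2}
For each $f\in\cF$,
\[
\deg(f\circ T^mg)=m^2\bigl(e(f)\,\theta(g)+o(1)\deg g\bigr).
\]
\end{lemma}

\begin{proof}
Let $D$ be the polar divisor of $u_d$ on $E$. The morphism $E\to J$, $z\mapsto[2z-D]$, has degree four and is defined over $\cB$. Regard it as a point $R\in J(\cF)$, and put $\xi=x(R)$. Then $e(\xi)=8$ and
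\[
\xi\circ T^mg=x(R^g+2m\,\omega^g).
\]
The coefficients of $J^g$ and the coordinates of $R^g$ and $\omega^g$ have degree $O(\deg g)$. By \eqref{zimmer} and the Cauchy--Schwarz inequality,
\[
\deg(\xi\circ T^mg)=8m^2\theta(g)+O(|m|\deg g).
\]
This proves the lemma for $\xi$.

For general $f$, compare $f$ with $\xi$ in both directions by Lemma \ref{L1}, applied to the map $T^mg$. As $\pi T^m=\pi$, the error term in that lemma is $O(\deg g)$, independently of $m$. Now let the ratio of the two integers approach $e(f)/8$. If $e(f)=0$, only the upper bound is needed.
\end{proof}

Let $\delta$ be $\delta_0$ or $\delta_1$. As $\tau$ fixes $\cB$, we have $\omega^\delta=\omega^{\delta_0}$ in both cases.

\begin{lemma}\label{L3}
We have $\theta(\delta T^mg)=m^2\bigl(4\kappa\,\theta(g)+o(1)\deg g\bigr)$.
\end{lemma}

\begin{proof}
Put $\varphi_n=x(2^n\omega^\delta)\in\cF$. For every birational $g'$, \eqref{zimmer} gives
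\[
\theta(\delta g')=\tfrac124^{-n}\deg(\varphi_n\circ g')+O(4^{-n}\deg g'),
\]
with a constant independent of $n$. Take $g'=T^mg$. By Lemma \ref{L2} applied to the coordinates, $\deg g'=O(m^2\deg g)$. For fixed $n$, the same lemma then yields
\[
m^{-2}\theta(\delta T^mg)=\tfrac124^{-n}e(\varphi_n)\,\theta(g)+\bigl(o(1)+O(4^{-n})\bigr)\deg g.
\]
By \eqref{kappa}, $\frac124^{-n}e(\varphi_n)\to4\kappa$. So it suffices to choose first $n$ and then $|m|$ large.
\end{proof}

Now $\delta_{2m}=T^m\delta_0$ and $\delta_{1-2m}=T^m\delta_1$, and $T^m\delta$ is conjugate to $\delta T^m$. We must therefore show that $\lambda(\delta T^m)/m^2\to4\kappa$. Put
\[
g_n=(\delta T^m)^n\delta,\qquad\theta_n=\theta(g_n),\qquad d_n=\deg g_n,
\]
so that $d_n^{1/n}\to\lambda(\delta T^m)$. By Lemmas \ref{L2} and \ref{L3}, there are a constant $C$ and numbers $\eta=\eta(m)>0$, tending to zero, such that for all $n$
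\[
|\theta_{n+1}-4\kappa m^2\theta_n|\le\eta m^2d_n,\qquad d_{n+1}\le m^2(C\theta_n+\eta d_n).
\]
Hence $\lambda(\delta T^m)/m^2$ is at most the spectral radius of $\left(\begin{smallmatrix}4\kappa&\eta\\C&\eta\end{smallmatrix}\right)$, which tends to $4\kappa$.

For the lower bound we may assume $\kappa>0$. As $E$ is birational to a plane curve of degree at most four in $(u_d,v_d)$, we have $e(f)\le4\deg f$, and so $\theta_0\ge\kappa>0$. Put $\ell_n=\theta_n-\sqrt\eta\,d_n$. For large $|m|$ we have $\ell_0>0$ and $\sqrt\eta+\eta\le4\kappa-C\sqrt\eta$. Then
\[
\ell_{n+1}\ge m^2\bigl((4\kappa-C\sqrt\eta)\theta_n-(\eta+\eta^{3/2})d_n\bigr)\ge m^2(4\kappa-C\sqrt\eta)\,\ell_n.
\]
Since $\ell_n\le\theta_n=O(d_n)$, it follows that $\lambda(\delta T^m)\ge m^2(4\kappa-C\sqrt\eta)$. \qed

\section{The third dual of the pKdV map}\label{AppThree}
By \eqref{eps} and \eqref{raction}, the automorphism $\delta_3=\epsilon^3r$ acts as follows:
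\begin{gather*}
S_0\to D_0\to D_4\to S_4,\qquad S_0'\to D_9\to S_3,\qquad S_1\to D_5\to S_4',\\
S_1'\to D_6\to C_3\to D_8\to S_3',\qquad rC_0\to C_1,\qquad rC_1\to C_2\to D_7\to C_0.
\end{gather*}
It exchanges $D_1$ and $D_3$ and fixes $D_2$. Take $N$ as in \eqref{PF}, so that each arrow multiplies the intersection number with $N$ by $\zeta$. In particular $N\cdot D_1=N\cdot D_3$, and $(1-\zeta)N\cdot D_i=0$ for $i=1,2,3$.

Put $s_n=N\cdot S_n$, $s_n'=N\cdot S_n'$ and $\psi=N\cdot rC_1$. Write $\mathsf U_n=\epsilon^n\dv U$ and $\mathsf Q_n=\epsilon^n\dv Q$. We intersect $N$ with the numerically trivial divisors
\[
\mathsf Q_0-\mathsf U_2,\quad\mathsf U_0-\mathsf Q_2,\quad\dv b-\zeta\dv a,\quad\mathsf U_1-\mathsf Q_1,\quad\mathsf U_0+\mathsf Q_0+\mathsf Q_1-\dv b.
\]
By \eqref{divs}, after positive factors are cancelled, this gives in turn
\begin{align}
s_0'&=s_1+(1-\zeta^2)s_1',\label{e1}\\
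(1-\zeta)(1+\zeta^2)s_0&=s_1-\zeta^2s_0'+(1-\zeta^4)s_1',\label{e2}\\
(1-\zeta)(1+\zeta^2)(\psi-s_1')&=s_1-\zeta s_0',\label{e3}\\
(1-2\zeta)s_1+\zeta(2-\zeta)s_0'+2\zeta(1-\zeta)s_0&=(1+\zeta)(1-\zeta^3)s_1'+\zeta(1-\zeta^2)\psi,\label{e4}\\
(1-\zeta)^2(s_0+s_0')&=s_1+(1-\zeta+\zeta^2)(\zeta s_1'+\psi).\label{e5}
\end{align}
The class $nF+S_0$ has positive square for large $n$. So, by the Hodge index theorem, $N\cdot F$ and $s_0$ cannot both vanish.

Suppose that $\zeta=1$. As $N$ is nef, \eqref{e5} and \eqref{e1} give $s_1=s_1'=\psi=s_0'=0$. Then $N\cdot\mathsf U_0=0$ gives $N\cdot C_1=0$. Hence $N\cdot F=\sum N\cdot C_i=0$ and $s_0=N\cdot D_0=0$, a contradiction.

So $\zeta<1$, and \eqref{e1}--\eqref{e3} yield
\[
(1+\zeta^2)s_0=(1+\zeta)(s_1+s_1'),\qquad(1+\zeta^2)\psi=s_1+(1-\zeta)s_1'.
\]
Substitution in \eqref{e4} and \eqref{e5} gives
\begin{align*}
(1+\zeta+\zeta^2)s_1&=(1-2\zeta+2\zeta^2-\zeta^3+2\zeta^4)s_1',\\
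\zeta(2-\zeta)(1+\zeta+\zeta^2)s_1&=(1-2\zeta-\zeta^2+\zeta^5-\zeta^6)s_1'.
\end{align*}
If $s_1'=0$, then $s_0$ and all $N\cdot D_i$ vanish, which is again impossible. Eliminating $s_1$, we obtain
\[
(1-\zeta+\zeta^2)(1-3\zeta-3\zeta^3+\zeta^4)=0.
\]
Therefore $\zeta+\zeta^{-1}=(3+\sqrt{17})/2$, as claimed in Theorem \ref{thmp}. \qed

\section{Proof of Proposition \ref{rules}}\label{AppRules}
We use the hypotheses of Theorem \ref{thmm}(b). They make the two coefficients of $\bar G$, as a linear polynomial in $u$, coprime. So $\bar G$, $S$ and $C_2$ are irreducible. Because of its term $-huvt$, we also have:
\begin{itemize}
\item[$(*)$] $G_0$ does not vanish identically on any curve in the torus $\{(u,v,t)\in(\CC^*)^3\}$ which is defined over $k_0$.
\end{itemize}

\subsection*{The set $\mathcal V$ is invariant}
The corner coefficients of $\Phi$ in $(s,t)$ are non-zero multiples of $uvA_uA_v$, $B_uB_v$, $uB_uA_v$ and $vA_uB_v$. As forms of bidegree $(2,2)$, they vanish together only at $(u,v)=(0,q/p)$ and its images under $\iota$ and $\nu$. There $\Phi\not\equiv0$, by \eqref{u0}. Hence all fibres of $X$ are curves.

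Next we locate the singularities of $X$ over $u,v\in\CC^*$. By Bertini's theorem and symmetry we may assume $s=0$. A singular point with $t\in\CC^*$ is singular on the reduced surface $B_v\bar G=0$ and satisfies $G_0=0$. By $(*)$ there are finitely many such points. A singular point with $t=0$ or $t=\infty$ is singular on the curve $B_uB_v=0$ or $A_uB_v=0$ respectively, and again there are finitely many.

Over a general point of $u=0$ the fibre is the triangle $C_0+C_1+C_2$. The threefold is smooth at $C_0\cap C_1$, where $G\ne0$. It is smooth at $C_1\cap C_2$, where $\partial_u\Phi$ involves $h$. At $C_0\cap C_2$ the function $\Phi/s^2$ vanishes to second order, with quadratic part
\[
(vt-1)(k_1u+k_2/s)-hu/s+\mathcal Q(u,1/s).
\]
Here $k_1k_2\ne0$, and $k_1$, $k_2$ and the quadratic form $\mathcal Q$ are defined over $k_0(v)$. This quadratic part is non-degenerate. So $X$ has a transversal $A_1$ singularity, and blowing it up produces the reduced cycle $C_0,C_1,C_2,C_3$. Each of $u$, $1/s$ and $vt-1$ has order one on $C_3$.

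Thus $X$ is normal. Over the generic point of any curve in the base, the blown-up threefold is regular with trivial relative canonical class, so it is the minimal regular model of the generic fibre. Hence $\mathcal V$ consists of the closed points of the generic fibre and the fibre components of these minimal models. By the uniqueness of minimal models, $\rho$, $\sigma$ and $\tau$ permute $\mathcal V$. So does the automorphism $r$, with $rC_0=\nu C_0$ and $rC_3=\nu C_3$.

\subsection*{The permutation rules}
All four generators commute with $\nu$. So the additive function $D\mapsto\deg g^{-1}D$ is $\nu$-invariant, and it vanishes on principal divisors. The rule for $r$ follows. So do the degrees of the components of $g$, since the zero divisor of $u$ is $\sum C_i$ and that of $s$ is its image under $r$.

Over $u=0$ the map $\rho$ exchanges $t=q/p$ with $t=1/v$, and exchanges the orders $-1$ and $0$ of $s$. It therefore rotates the cycle by two steps. The fibre over $v=q/p$ is $Y+\bar Y$, and $\rho$ exchanges its components, on which $s$ has orders $1$ and $0$. Also $\rho S=\nu S$, since $\rho$ exchanges the zeros and poles of $s$ on the generic fibre. This gives the rule for $\rho$.

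The involution $\sigma$ fixes $t$, and exchanges two fibre components on which $t$ has degree one. So it exchanges $C_0$ with $C_2$, $Y$ with $\bar Y$, and $C_1'$ with $C_2'$. By adjacency it also exchanges $C_0'$ with $C_3'$. It fixes $C_1$, $C_3$, $Y'$ and $S'$, which are distinguished by the value of $t$.

\subsection*{The divisor $\sigma S$}
The remaining entry of the rule for $\sigma$ follows from
\begin{equation}\label{last}
\dv(\bar G/t)=S+\sigma S-S'-\nu S'+C_1+\nu C_3-(u)_\infty-(v)_\infty,
\end{equation}
which we now verify. The first four terms are the divisor on the generic fibre.

Consider the vertical divisors on which some variable is $0$ or $\infty$. Since $(\bar G/t)\circ\nu=-G/(uvt)$, it suffices to find the orders of $\bar G/t$ and $G/t$ on $C_i$, $C_i'$, $Y$ and $Y'$. Over $u=0$, the factorised forms show that $\bar G$ vanishes only on $C_1$, and $G$ only on $C_3$. The first order is one because $(pt-q)/u$ involves $h$ on $C_1$. The second is one because $G$ has a non-zero linear part in $u$ and $vt-1$.

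On $C_i'$, $Y$ and $Y'$, the functions $vA_ut$ and $B_u/t$ are regular. Their product is constant along the fibres, while at least one of them is not. On $C_0'$ and $Y'$ this follows by applying $\iota$ to the relations $us=-G_0/(A_vG)$ on $C_0$ and $B_v/s=G_0/\bar G$ on $Y$. As $\alpha\beta\ne0$, both $\bar G/t$ and $G/t$ have order zero on all these divisors.

On any other vertical divisor $\bar G/t$ is regular. If it vanished there, then $t$ would be constant along the fibres and $s$ would be free. So $A_vG=\bar G=G_0=0$ would hold on a curve in the torus. That curve is a component of $A_vG=\bar G=0$, so it is defined over $k_0$, contrary to $(*)$. This proves \eqref{last}. \qed

\end{document}
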